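\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Domain walls in the harmonic potential by convexity]{\bf Domain walls in the harmonic potential: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider two coupled Gross--Pitaevskii equations with a harmonic trap on the line. Contreras, Pelinovsky, and Slastikov proved that the minimizer of the energy under a reflection symmetry changes from the symmetric state to a pair of domain walls when the coupling parameter $\gamma$ crosses a threshold $\gamma_0>1$, and that $\gamma_0\to1$ in the Thomas--Fermi limit. We give a short, self-contained proof of this theorem. For $\gamma>1$, the interaction energy is convex in the squares of the sum and the difference of the components, so that a single Taylor expansion decides minimality. No asymptotic or spectral estimates for the scalar ground state are needed. The same expansion shows that the minimizing domain walls are unique up to symmetries and that no positive domain wall exists for $\gamma\le\gamma_0$, which was left open in their work.
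\end{abstract}

\maketitle

\section{Introduction}

The two species of a binary Bose--Einstein condensate mix when they repel each other weakly and separate when they repel each other strongly. In the latter case they meet along a domain wall. Without a trap, domain walls were constructed as energy minimizers in \cite{ABCP}, and their uniqueness was studied in \cite{AS,FSS}. A harmonic trap delays the separation, and numerical computations show that domain walls branch off the mixed state in a supercritical pitchfork bifurcation \cite{NCK,LDZ}.

The rigorous variational description of this transition is due to Contreras, Pelinovsky, and Slastikov \cite{CPS}. Our purpose is to give a simpler proof of their main theorem on domain walls, \cite[Theorem 3]{CPS}. We also recover its companion \cite[Theorem 2]{CPS} and answer the non-existence question raised in that paper.

Section 1.1 sets up the equations and Section 1.2 lists the steady states. The results are stated and compared with earlier work in Section 1.3, and Section 1.4 outlines the rest of the paper.

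\subsection{The coupled system and its energy}

For $\e>0$ and a coupling parameter $\gamma$, the real steady states $\Psi=(\psi_1,\psi_2)$ satisfy
\begin{equation}\label{system}
\left.\begin{aligned}
-\e^2\psi_1''+(x^2-1+\psi_1^2+\gamma\psi_2^2)\psi_1&=0,\\
-\e^2\psi_2''+(x^2-1+\gamma\psi_1^2+\psi_2^2)\psi_2&=0,
\end{aligned}\right\}\quad x\in\R .
\end{equation}
Let $X:=\{f\in H^1(\R):xf\in L^2(\R)\}$ and let $\E:=X\times X$ be the energy space. Functions in $X$ are continuous and vanish at infinity, and $X$ is compactly embedded in $L^2(\R)$. Integrals are over $\R$ unless indicated otherwise. For a bounded continuous function $W$ and for $b\in\R$, we set
\begin{gather*}
L_W:=-\e^2\partial_x^2+x^2-1+W,\qquad P_b(s,t):=\tfrac12(s^2+2bst+t^2),\\
Q_W(f):=\int\left[\e^2(f')^2+(x^2-1+W)f^2\right]dx .
\end{gather*}
The form $Q_W$ is continuous and weakly lower semicontinuous on $X$. The form $P_b$ is non-negative if $|b|\le1$ and positive definite if $|b|<1$. Solutions of \eqref{system} in $\E$ are the critical points of the energy
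\begin{equation}\label{energy}
G_\gamma(\Psi):=\frac12\left[Q_0(\psi_1)+Q_0(\psi_2)+\int P_\gamma(\psi_1^2,\psi_2^2)\,dx\right],
\end{equation}
and they are smooth. This is the functional $G_\e$ of \cite{CPS}. We index it by the coupling because two couplings will be used at once. A critical point is a \emph{saddle point} in a subspace of $\E$ if the second variation takes both signs on that subspace.

\subsection{The steady states}

For $\e\in(0,1)$, let $\eta=\eta_\e\in X$ be the unique positive solution of the scalar equation
\begin{equation}\label{scalar}
-\e^2\eta''+(x^2-1+\eta^2)\eta=0 .
\end{equation}
It is even, and there is no such solution for $\e\ge1$. These well-known facts are reproved in Remark \ref{rem-eta}. The energy space with symmetry is
$$
\E_s:=\{\Psi\in\E:\ \psi_1(x)=\psi_2(-x),\ x\in\R\}.
$$
As in \cite{CPS}, we distinguish three kinds of solutions of \eqref{system}:
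\begin{enumerate}
\item[(S1)] the \emph{uncoupled states} $(\eta,0)$ and $(0,\eta)$;
\item[(S2)] the \emph{symmetric state} $(1+\gamma)^{-1/2}(\eta,\eta)$;
\item[(S3)] the \emph{domain wall states}, which are the solutions in $\E_s$ with $\psi_1\not\equiv\psi_2$.
\end{enumerate}
A solution is called \emph{positive} if both components are positive on $\R$.

\subsection{Main results}

The first theorem is \cite[Theorem 3]{CPS}, with an explicit range of $\e$ in place of an unspecified small one and with an explicit bound on the threshold.

\begin{theorem}\label{thm-main}
For every $\e\in(0,\frac13]$ there is $\gamma_0(\e)$ with
\begin{equation}\label{bound}
1<\gamma_0(\e)\le\frac{2+3\e}{2-3\e},
\end{equation}
so that $\gamma_0(\e)\to1$ as $\e\to0$, for which the following holds.
\begin{itemize}
\item[(i)] If $\gamma\in(0,\gamma_0(\e)]$, then (S2) is a global minimizer of $G_\gamma$ in $\E_s$.
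\item[(ii)] If $\gamma\in(\gamma_0(\e),\infty)$, then (S2) is a saddle point of $G_\gamma$ in $\E_s$. The global minimum in $\E_s$ is attained at two domain wall states $(\psi_1,\psi_2)$ and $(\psi_2,\psi_1)$, where $\psi_1(x)>\psi_2(x)>0$ for $x>0$.
\end{itemize}
\end{theorem}

Positive domain walls were ruled out in \cite{CPS} for $\gamma\in(0,1)$, and the range $\gamma\in[1,\gamma_0(\e)]$ was left open. The next theorem settles this range and adds uniqueness above the threshold.

\begin{theorem}\label{thm-unique}
Let $\e\in(0,\frac13]$.
\begin{itemize}
\item[(i)] If $\gamma\in(0,\gamma_0(\e)]$, then (S2) is the only positive solution of \eqref{system} in $\E_s$.
\item[(ii)] If $\gamma\in(\gamma_0(\e),\infty)$, then exactly one solution of \eqref{system} in $\E_s$ satisfies $\psi_1(x)>\psi_2(x)>0$ for $x>0$. The only global minimizers of $G_\gamma$ in $\E_s$ are $\pm(\psi_1,\psi_2)$ and $\pm(\psi_2,\psi_1)$.
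\end{itemize}
\end{theorem}

The last theorem is \cite[Theorem 2]{CPS}, which concerns the problem without symmetry. Its two halves turn out to be the same statement in different variables.

\begin{theorem}\label{thm-full}
Let $\e\in(0,1)$. If $\gamma\in(0,1)$, then (S2) is a global minimizer of $G_\gamma$ in $\E$ and the only positive solution of \eqref{system} in $\E$, while the states (S1) are saddle points in $\E$. If $\gamma>1$, then the states (S1) are the only global minimizers in $\E$ up to sign, while (S2) is a saddle point in $\E$.
\end{theorem}

The only earlier proof of Theorem \ref{thm-main} known to us is the one in \cite{CPS}. It passes to a weighted energy for $\Psi/\eta$ and minimizes its potential pointwise for $\gamma<1$. For $\gamma>1$, it diagonalizes the Hessian, locates the threshold with the eigenvalue asymptotics of \cite{GP09}, and obtains global minimality from a separate decomposition of the quartic energy into squares. The limit $\gamma_0(\e)\to1$ is deduced from the convergence of $\eta_\e$ to the Thomas--Fermi profile \cite{GP11,IM}.

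We replace these steps by two observations. First, taking the sum and the difference of the components turns $G_\gamma$ into a multiple of $G_\beta$ with $\beta=(3-\gamma)/(1+\gamma)$, and $|\beta|<1$ when $\gamma>1$. Thus the interaction is convex in the densities for every $\gamma>0$, either in the original variables or in the new ones. The symmetry constraint says that the sum is even and the difference is odd, and global minimality reduces to the sign of one scalar quadratic form on odd functions. Second, testing this form with the first excited state of the harmonic oscillator gives the upper bound in \eqref{bound}. The only estimate on $\eta$ that we use is $0<\eta\le1$.

The tools themselves are known. The change of coupling $\gamma\mapsto\beta$ is familiar for cubic Schr\"odinger systems; see, for example, \cite[Section 2]{LMW}. At $\gamma=3$ it explains the explicit domain wall of the system without a trap \cite{FSS,Malomed}. In \cite{CPS} the same rotation is applied to the Hessian, but not to the full energy. Convexity in the densities and the associated energy splitting are standard for scalar equations \cite{BO,LM}, and were used for weakly coupled systems in \cite{ANS} and in \cite[Lemma 3.3]{CPS}. Lemma \ref{lem-expansion} is the splitting of \cite{ANS}, written without dividing by the solution, so that it applies when a component vanishes. Our construction of the minimizer follows \cite[Lemmas 3.1 and 3.2]{CPS} in using the direct method and an exchange of the components. What we add is the use of the weak-coupling argument in the strongly coupled regime, and the elementary bound on the threshold.

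\subsection{Organization of the paper}

Section \ref{sec-2} contains two algebraic identities and a classical fact about linear equations. Theorem \ref{thm-main} is proved in Section \ref{sec-3}. Theorems \ref{thm-unique} and \ref{thm-full}, which are not needed for that proof, are derived in Section \ref{sec-4}.

\section{Transformation and expansion of the energy}\label{sec-2}

For $\gamma>0$, we define the variables $(u,v)$ and the coupling $\beta$ by
\begin{equation}\label{change}
\psi_1=\frac{u+v}{\sqrt{1+\gamma}},\qquad \psi_2=\frac{u-v}{\sqrt{1+\gamma}},\qquad \beta=\frac{3-\gamma}{1+\gamma}.
\end{equation}
Since $(1+\gamma)(1+\beta)=4$, the map $\gamma\mapsto\beta$ is decreasing, is its own inverse, and takes $(1,\infty)$ onto $(-1,1)$. We have $\Psi\in\E_s$ if and only if $u\in X$ is even and $v\in X$ is odd. The state (S2) becomes $(u,v)=(\eta,0)$.

\begin{lemma}\label{lem-change}
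Under \eqref{change}, we have $(1+\gamma)G_\gamma(\Psi)=2G_\beta(u,v)$. In particular, $\Psi\in\E$ solves \eqref{system} if and only if $(u,v)$ solves \eqref{system} with coupling $\beta$.
\end{lemma}

\begin{proof}
Use $Q_0(u+v)+Q_0(u-v)=2Q_0(u)+2Q_0(v)$ and
\[
(u+v)^4+2\gamma(u^2-v^2)^2+(u-v)^4=2(1+\gamma)(u^4+2\beta u^2v^2+v^4).\qedhere
\]
\end{proof}

Next we expand the energy in the densities about a solution.

\begin{lemma}\label{lem-expansion}
Let $(U,V)\in\E$ solve \eqref{system} with coupling $b\in\R$, and set $W_1:=U^2+bV^2$ and $W_2:=bU^2+V^2$. For every $(u,v)\in\E$,
\begin{equation}\label{expansion}
2G_b(u,v)-2G_b(U,V)=Q_{W_1}(u)+Q_{W_2}(v)+\int P_b(u^2-U^2,v^2-V^2)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
With $s:=u^2-U^2$ and $t:=v^2-V^2$, Taylor's formula for the quadratic polynomial $P_b$ reads
$$
P_b(u^2,v^2)-P_b(U^2,V^2)=W_1s+W_2t+P_b(s,t).
$$
Hence the left side of \eqref{expansion} equals the right side minus $Q_{W_1}(U)+Q_{W_2}(V)$. These two terms vanish, because the system states that $L_{W_1}U=L_{W_2}V=0$.
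\end{proof}

The sign of the forms in \eqref{expansion} is controlled by Jacobi's classical identity.

\begin{lemma}\label{lem-linear}
Let $I=\R$ or $I=(0,\infty)$. Suppose that $\varphi\in C^2(I)$ satisfies $L_W\varphi=0$, $\varphi\ge0$, and $\varphi\not\equiv0$ on $I$. Then $\varphi>0$ on $I$. Moreover, $Q_W(f)\ge0$ for every $f\in X$ that vanishes outside $I$, with equality only if $f$ is a multiple of $\varphi$ on $I$.
\end{lemma}

\begin{proof}
A zero of $\varphi$ in $I$ would be a double zero, which would force $\varphi\equiv0$ by uniqueness for the initial value problem. For $f\in C_c^\infty(I)$, we have
$$
(f')^2=\varphi^2\left[(f/\varphi)'\right]^2+\varphi'\,(f^2/\varphi)' .
$$
Integrating the last term by parts gives $Q_W(f)=\e^2\int_I\varphi^2[(f/\varphi)']^2dx$. By density and Fatou's lemma, this holds with $\ge$ in place of $=$ for every $f\in X$ that vanishes outside $I$.
\end{proof}

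\section{Classification of minimizers in $\E_s$}\label{sec-3}

The threshold is determined by the number
\begin{equation}\label{beta0}
\beta_0:=\sup\left\{\frac{-Q_0(v)}{\int\eta^2v^2\,dx}:\ v\in X\ \text{odd},\ v\not\equiv0\right\}.
\end{equation}

\begin{lemma}\label{lem-threshold}
If $\e\in(0,\frac13]$, then $1-3\e\le\beta_0<1$.
\end{lemma}

\begin{proof}
At a maximum point of $\eta$ we have $\eta''\le0$, so \eqref{scalar} gives $\eta\le1$ on $\R$. The odd function $h(x):=xe^{-x^2/(2\e)}$ satisfies $-\e^2h''+x^2h=3\e h$. Therefore
$$
-Q_0(h)=(1-3\e)\int h^2\,dx\ge(1-3\e)\int\eta^2h^2\,dx,
$$
which is the lower bound.

By the compact embedding of $X$ in $L^2(\R)$, the form $Q_{\eta^2}$ attains its minimum $\lambda$ among odd functions of unit $L^2$ norm. No such function is a multiple of $\eta$, so $\lambda>0$ by Lemma \ref{lem-linear} with $\varphi=\eta$. For odd $v\in X$, we obtain
$$
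Q_0(v)+\int\eta^2v^2\,dx\ge\lambda\int v^2\,dx\ge\lambda\int\eta^2v^2\,dx,
$$
and hence $\beta_0\le1-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Set $\gamma_0:=(3-\beta_0)/(1+\beta_0)$. Lemma \ref{lem-threshold} gives \eqref{bound}, and by \eqref{beta0},
\begin{equation}\label{criterion}
\gamma\le\gamma_0\iff\beta\ge\beta_0\iff Q_{\beta\eta^2}(v)\ge0\ \text{ for all odd } v\in X .
\end{equation}
Recall that $Q_{\eta^2}\ge0$ on $X$ by Lemma \ref{lem-linear}.

\medskip
\underline{\emph{Case $0<\gamma\le1$.}} Apply Lemma \ref{lem-expansion} with $b=\gamma$ at the state (S2). Then $W_1=W_2=\eta^2$, and all three terms on the right of \eqref{expansion} are non-negative. So (S2) minimizes $G_\gamma$ in $\E$, and hence in $\E_s$.

\medskip
\underline{\emph{Case $1<\gamma\le\gamma_0$.}} For any $\gamma>1$, Lemma \ref{lem-expansion} with $b=\beta\in(-1,1)$ at the solution $(\eta,0)$ gives
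\begin{equation}\label{key}
2G_\beta(u,v)-2G_\beta(\eta,0)=Q_{\eta^2}(u)+Q_{\beta\eta^2}(v)+\int P_\beta(u^2-\eta^2,v^2)\,dx .
\end{equation}
The first and third terms on the right are non-negative. If $\gamma\le\gamma_0$ and $v$ is odd, so is the second, by \eqref{criterion}. In view of Lemma \ref{lem-change}, this completes the proof of (i).

\medskip
\underline{\emph{Case $\gamma>\gamma_0$.}} By \eqref{criterion}, there is an odd $w\in X$ with $Q_{\beta\eta^2}(w)<0$. At $(u,v)=(\eta,tw)$ and at $(u,v)=(\eta+t\eta,0)$, the right side of \eqref{key} equals
\begin{equation}\label{directions}
t^2Q_{\beta\eta^2}(w)+\mathcal O(t^4)\qquad\text{and}\qquad 2t^2\int\eta^4\,dx+\mathcal O(t^3),
\end{equation}
respectively. Thus (S2) is a saddle point in $\E_s$ and is not a minimizer.

To find a minimizer, drop the non-negative coupling term in \eqref{energy}, and use $\frac12\psi_j^4\ge2\psi_j^2-2$ for $|x|<2$ and $\psi_j^4\ge0$ elsewhere. This gives
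\begin{equation}\label{coercive}
2G_\gamma(\Psi)\ge\int\left[\e^2|\Psi'|^2+\tfrac12(1+x^2)|\Psi|^2\right]dx-16 .
\end{equation}
A minimizing sequence in the closed subspace $\E_s$ therefore has a subsequence that converges weakly in $\E$ and almost everywhere. Its limit $\Psi\in\E_s$ is a minimizer, by the lower semicontinuity of $Q_0$ and Fatou's lemma.

The functions $M:=\max(|\psi_1|,|\psi_2|)$ and $m:=\min(|\psi_1|,|\psi_2|)$ are even and agree at $x=0$. The pair equal to $(M,m)$ for $x\ge0$ and to $(m,M)$ for $x<0$ thus lies in $\E_s$, and it has the same energy density as $\Psi$ almost everywhere. So we may assume that $\psi_1,\psi_2\ge0$ on $\R$ and that, in the variables \eqref{change}, $v\ge0$ on $(0,\infty)$. Moreover $v\not\equiv0$, since otherwise \eqref{key} would show that (S2) is a minimizer. As $\psi_1(x)=\psi_2(-x)$, it follows that $\psi_2\not\equiv0$.

By minimality, the even distribution $L_{u^2+\beta v^2}u$ vanishes on even test functions, and the odd distribution $L_{\beta u^2+v^2}v$ vanishes on odd ones. Hence both are zero, and $\Psi$ solves \eqref{system} by Lemma \ref{lem-change}. Lemma \ref{lem-linear} now gives $v>0$ on $(0,\infty)$ and $\psi_2>0$ on $\R$, so that $\psi_1(x)>\psi_2(x)>0$ for $x>0$. The solution $(\psi_2,\psi_1)\in\E_s$ has the same energy, and (ii) is proved.
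\end{proof}

\begin{remark}
The operator $L_{\beta\eta^2}$ on odd functions is the one whose lowest eigenvalue defines $\gamma_0(\e)$ in \cite{CPS}. For $\e=\frac13$ we have $L_0h=0$, so Lemma \ref{lem-linear} on $(0,\infty)$ gives $\beta_0=0$. Hence $\gamma_0(\frac13)=3$, and the upper bound in \eqref{bound} is attained. We do not claim that it has the right order for small $\e$, where the computations in \cite{CPS} indicate $\gamma_0(\e)\approx1+7.29\,\e^2$.
\end{remark}

\begin{remark}\label{rem-eta}
The facts about $\eta$ quoted in Section 1.2 follow in the same way. Let $F(f):=G_0(f,0)$ and $g(x):=e^{-x^2/(2\e)}$, so that $L_{1-\e}\,g=0$. If $\e<1$, then $F(tg)<0$ for small $t\ne0$. The bound \eqref{coercive}, valid for all $\e>0$ and $\gamma\ge0$, then yields a nonzero minimizer $f$ of $F$ in $X$. The function $\eta:=|f|$ is also a minimizer, so it solves \eqref{scalar} and is positive by Lemma \ref{lem-linear}. For two positive solutions $\eta$ and $\tilde\eta$, Lemmas \ref{lem-expansion} and \ref{lem-linear} give $F(\tilde\eta)-F(\eta)\ge\frac14\int(\tilde\eta^2-\eta^2)^2dx$, and likewise with the roles exchanged. Thus $\eta$ is unique, and hence even. If $\e\ge1$, then $Q_0\ge Q_{1-\e}\ge0$, which is incompatible with $Q_0(\eta)=-\int\eta^4dx<0$.
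\end{remark}

\section{Uniqueness of steady states}\label{sec-4}

So far the energy was expanded only about (S2). The remaining results follow by expanding it about other solutions.

\begin{proof}[Proof of Theorem \ref{thm-unique}]
(i) Let $\Psi\in\E_s$ be a positive solution. Suppose first that $\gamma\le1$. Lemmas \ref{lem-expansion} and \ref{lem-linear}, applied at $\Psi$ with $b=\gamma$, show that $\Psi$ minimizes $G_\gamma$ in $\E$. The three non-negative terms in the expansion about (S2) must therefore vanish at $\Psi$. The first two give $\psi_j=c_j\eta$ with $c_j>0$, and $c_1=c_2$ because $\psi_1(0)=\psi_2(0)$. Since $P_\gamma(s,s)=(1+\gamma)s^2$, the third gives $c_1^2=(1+\gamma)^{-1}$.

Now let $1<\gamma\le\gamma_0$, and let $(U,V)$ correspond to $\Psi$ under \eqref{change}. By Lemmas \ref{lem-change} and \ref{lem-expansion},
$$
2G_\beta(\eta,0)-2G_\beta(U,V)=Q_{U^2+\beta V^2}(\eta)+\int P_\beta(\eta^2-U^2,-V^2)\,dx .
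$$
The left side is non-positive by Theorem \ref{thm-main}(i). The first term on the right is non-negative by Lemma \ref{lem-linear} with $\varphi=U>0$. As $P_\beta$ is positive definite, $(U,V)=(\eta,0)$.

\medskip
(ii) Let $\Psi\in\E_s$ be any solution with $\psi_1>\psi_2>0$ on $(0,\infty)$; there is one by Theorem \ref{thm-main}(ii). The corresponding functions $U$ and $V$ are even and odd, respectively, and both are positive on $(0,\infty)$. Consider \eqref{expansion} with $b=\beta$. Lemma \ref{lem-linear} with $\varphi=U$ gives $U>0$ on $\R$ and $Q_{W_1}\ge0$ on $X$. Since $W_2$ is even, the same lemma with $\varphi=V$ on $(0,\infty)$ gives $Q_{W_2}(v)=2Q_{W_2}(v\mathbf 1_{\{x>0\}})\ge0$ for odd $v\in X$. Hence
$$
2G_\beta(u,v)-2G_\beta(U,V)\ge\int P_\beta(u^2-U^2,v^2-V^2)\,dx\ge0
$$
for all even $u$ and odd $v$ in $X$. Thus $\Psi$ is a global minimizer in $\E_s$, and every minimizer satisfies $u^2=U^2$ and $v^2=V^2$. By continuity and parity, $u=\pm U$ and $v=\pm V$. These four pairs correspond to $\pm(\psi_1,\psi_2)$ and $\pm(\psi_2,\psi_1)$. Any other solution with the stated ordering is a minimizer by the same argument. It is therefore one of these four, and so it equals $\Psi$.
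\end{proof}

\begin{remark}
Positivity cannot be omitted from Theorem \ref{thm-unique}(i). If $\e<\frac13$, then $\gamma_0(\e)<3$. At $\gamma=3$ the equations for $u$ and $v$ decouple, so the domain wall is $\frac12(\eta+\zeta,\eta-\zeta)$, where $\zeta\in X$ is a nonzero odd solution of \eqref{scalar}. Then $(1+\gamma)^{-1/2}(\zeta,-\zeta)$ is a sign-changing solution in $\E_s$ for every $\gamma>0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-full}]
Let $|b|<1$. If $(U,V)\in\E$ is a positive solution with coupling $b$, then Lemmas \ref{lem-expansion} and \ref{lem-linear} show that the global minimizers of $G_b$ in $\E$ are exactly the four pairs $(\pm U,\pm V)$. Hence $(1+b)^{-1/2}(\eta,\eta)$ is the only positive solution, and it is the only minimizer up to the signs of its components. Next, $Q_{b\eta^2}(\eta)=(b-1)\int\eta^4dx<0$. So \eqref{directions}, with $b$ in place of $\beta$ and with $w=\eta$, shows that $(\eta,0)$ is a saddle point of $G_b$ in $\E$. The same holds for $(0,\eta)$ by symmetry.

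For $\gamma\in(0,1)$, take $b=\gamma$. For $\gamma>1$, take $b=\beta$ and use Lemma \ref{lem-change}. Under \eqref{change}, the saddle point $(\eta,0)$ corresponds to (S2), and the minimizers $(1+\beta)^{-1/2}(\pm\eta,\pm\eta)$ correspond to $(\pm\eta,0)$ and $(0,\pm\eta)$.
\end{proof}

\end{document}
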